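\documentclass[11pt]{article}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{construction}{Construction}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\df}{def}
\begin{document}

\title{The minimum degree threshold for removable forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a forest with $m$ vertices, $e\ge1$ edges and maximum degree $\Delta$. Liu and Ning proved that minimum degree $\max\{k+e,m-1\}$ in a $k$-(edge-)connected graph forces a copy of $F$ whose edges can be deleted without losing $k$-(edge-)connectivity. For edge-connectivity we lower this bound to $\max\{k+\Delta,m-1\}$, which is best possible for every $k$ and every $F$. For vertex-connectivity we show that $\max\{k+\Delta,(1+o(1))m\}$ always suffices. We obtain the optimal bound when $F$ has at least $k$ leaves, when $k+\Delta\ge(1+o(1))m$, and when the host graph is $(k+1)$-connected.
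\end{abstract}

\section{Introduction}
Halin~\cite{halin} proved in 1969 that a $k$-connected graph of minimum degree greater than $k$ stays $k$-connected after the deletion of a suitable edge. Lick~\cite{lick} obtained the analogue for edge-connectivity. It is natural to ask which minimum degree allows one to delete a prescribed tree. For vertex deletion this is the subject of a well-known conjecture of Mader~\cite{mader-paths}. This paper concerns edge deletion. A subgraph $H$ of a $k$-connected ($k$-edge-connected) graph $G$ is \emph{removable} if $G-E(H)$ is again $k$-connected ($k$-edge-connected).

Hasunuma~\cite{hasunuma} conjectured that, in both settings, $\delta(G)\ge k+m-1$ forces a removable copy of every tree $T$ of order $m$. For $k\le2$ he proved this with the better bound $\max\{k+\Delta(T),m-1\}$. The conjecture was confirmed for $k=3$ by Liu, Liu, and Hong~\cite{llh} and by Yang and Tian~\cite{yang-tian}, and for all $k$ by Clay and Jord\'an~\cite{clay}. Removable matchings were studied by Li, Zhou, Fujita, and Mao~\cite{lzfm} and by Chu, Kim, and Park~\cite{ckp}. Chu~\cite{chu} then showed that $\max\{k+1,2e-1\}$ is the exact threshold for a removable matching with $e$ edges in a $k$-connected graph. For arbitrary forests, the best bound known to us is the following, which settled a conjecture from~\cite{clay}.

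\begin{theorem}[Liu and Ning~\cite{liu-ning}]\label{thm:LN}
Let $F$ be a forest with $m$ vertices and $e$ edges. Every $k$-connected ($k$-edge-connected) graph $G$ with $\delta(G)\ge\max\{k+e,m-1\}$ has a removable copy of $F$.
\end{theorem}

The term $k+e$ is shown in~\cite{liu-ning} to be necessary when the edges of $F$ form a star. For other forests the same kind of example gives only $k+\Delta(F)$.

\begin{construction}\label{cons}
Given $k\ge1$ and a forest $F$ with $m$ vertices and maximum degree $\Delta\ge1$, let $d=\max\{k+\Delta,m-1\}$ and $G=K_d$.
\end{construction}

This graph has minimum degree $d-1$ and no removable copy of $F$. Together with the results of Hasunuma and Chu, it suggests an exact answer for each individual forest.

\begin{conjecture}\label{conj}
Let $F$ be a forest with $m$ vertices and maximum degree $\Delta$. Every $k$-connected ($k$-edge-connected) graph $G$ with $\delta(G)\ge\max\{k+\Delta,m-1\}$ has a removable copy of $F$.
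\end{conjecture}

We prove the edge-connectivity version in full. We prove the vertex-connectivity version asymptotically, and exactly in three wide ranges.

\begin{theorem}\label{thm:main}
There is a function $\mu(m)=o(m)$ with the following property. Let $k\ge1$, and let $F$ be a forest with $m$ vertices, maximum degree $\Delta\ge1$, and $\ell$ vertices of degree at most one. Let $G$ be a graph with
\[
\delta(G)\ge\max\{k+\Delta,\,m-1\}.
\]
\begin{enumerate}
\item[\textup{(a)}] If $G$ is $k$-connected, then $G-E(F')$ is $k$-connected for some copy $F'$ of $F$ in $G$, provided that at least one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $G$ is $(k+1)$-connected;
\item[\textup{(ii)}] $\delta(G)\ge m-1+k-\ell$, which is automatic if $\ell\ge k$;
\item[\textup{(iii)}] $\delta(G)\ge m+\mu(m)$, which is automatic if $k+\Delta\ge m+\mu(m)$.
\end{enumerate}
\item[\textup{(b)}] If $G$ is $k$-edge-connected, then $G-E(F')$ is $k$-edge-connected for some copy $F'$ of $F$ in $G$.
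\end{enumerate}
\end{theorem}

The proof gives $\mu(m)=c_1m\exp(-c_2(\ln m)^{1/3})$ for absolute constants $c_1,c_2>0$. In particular, $\mu$ depends on neither $k$ nor $\Delta$.

A forest with $e\ge1$ edges satisfies $\Delta\le e$ and $m-1-\ell\le e-2$. Hence parts (a)(ii) and (b) contain Theorem~\ref{thm:LN}, and they lower its bound for every pair $(k,F)$ for which that bound is not already optimal. They also contain Hasunuma's theorem for $k\le2$. For a path of order $m$ and $k\ge m+\mu(m)$, the required degree drops from $k+m-1$ to $k+2$ in both settings.

We do not settle the vertex-connectivity version of Conjecture~\ref{conj} completely. It remains open when $G$ has connectivity exactly $k$, $\ell<k$, and $\delta(G)<m+\min\{k-\ell-1,\mu(m)\}$.

Graphs in this paper are finite and simple, and copies are not required to be induced. The order and size of $G$ are $v(G)$ and $e(G)$. For $X\subseteq V(G)$, we write $d_G(v,X)$ for the number of neighbors of $v$ in $X$, and $N_G(X)$ for the set of vertices outside $X$ with a neighbor in $X$. The number of edges joining disjoint sets $X$ and $Y$ is $e_G(X,Y)$.

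Section~\ref{sec:sharp} checks Construction~\ref{cons}. Section~\ref{sec:vertex} proves Theorem~\ref{thm:main}(a), using Mader's theory of essential edges and maximum adjacency orderings. Section~\ref{sec:edge} proves Theorem~\ref{thm:main}(b), using uncrossing and the counting argument behind the Erd\H{o}s--S\'os theorem. The only result used without proof is Lemma~\ref{lem:cycle}.

\section{The proofs}
\subsection{Sharpness of the minimum degree condition}\label{sec:sharp}

\begin{proposition}
The graph $G$ of Construction~\ref{cons} is $k$-connected and $k$-edge-connected, and it has no removable copy of $F$ in either sense.
\end{proposition}

\begin{proof}
The first assertion holds because $d\ge k+1$. If $d=m-1$, then $G$ has no copy of $F$ at all. If $d=k+\Delta$, then a vertex of degree $\Delta$ in a copy $F'$ of $F$ has degree $k-1$ in $G-E(F')$.
\end{proof}

\subsection{The vertex-connectivity version}\label{sec:vertex}
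We divide Theorem~\ref{thm:main}(a) into two statements. In both, $k,F,m,\Delta,\ell$ are as in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:exact}
Let $G$ be $k$-connected with $\delta(G)\ge\max\{k+\Delta,m-1\}$. If $G$ is $(k+1)$-connected or $\delta(G)\ge m-1+k-\ell$, then $G$ has a removable copy of $F$.
\end{theorem}

\begin{theorem}\label{thm:asym}
There is an absolute constant $C$ such that the following holds whenever $0<\eta\le1/40$ and $d\ge\exp(C\ln^3(1/\eta))$ is an integer. If $G$ is $k$-connected, $\delta(G)\ge d\ge k+\Delta$, and $m\le(1-20\eta)d$, then $G$ has a removable copy of $F$.
\end{theorem}

To deduce (a)(iii), apply Theorem~\ref{thm:asym} with $d=\delta(G)$. For large $m$, take $\eta=\exp(-(C^{-1}\ln m)^{1/3})$ and $\mu(m)=40\eta m$. For the finitely many other $m$, take $\eta=1/40$ and let $\mu(m)$ be a large constant.

A \emph{split} of a graph is a partition $(X,S,Y)$ of its vertex set with $X,Y\ne\emptyset$ and $|S|\le k-1$. The edges between $X$ and $Y$ are its \emph{crossing edges}. A graph with more than $k$ vertices is $k$-connected exactly when every split has a crossing edge. An edge $vx$ of a $k$-connected graph $H$ is \emph{essential} if $H-vx$ is not $k$-connected. In that case we fix a split $(X,S,Y)$ with $x\in X$ and $v\in Y$ whose only crossing edge is $vx$, and we call $X$ the \emph{far side} of $vx$, as seen from $v$.

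\begin{lemma}[Mader~{\cite[Satz~1]{mader}}]\label{lem:cycle}
In a $k$-connected graph, the essential edges whose ends both have degree greater than $k$ form a forest.
\end{lemma}

The next lemma comes from Mader's proof of Lemma~\ref{lem:cycle}.

\begin{lemma}\label{lem:disjoint}
Let $H$ be $k$-connected and $d_H(v)>k$. The far sides of the essential edges at $v$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $(X_i,S_i,Y_i)$ be the split of $vx_i$ for $i=1,2$, where $x_1\ne x_2$. Then $x_1\notin X_2$ and $x_2\notin X_1$. Put $P=(S_1\cup S_2)\setminus(Y_1\cup Y_2)$ and $Q=(S_1\cup S_2)\setminus(X_1\cup X_2)$, so that $|P|+|Q|=|S_1|+|S_2|\le2k-2$. Suppose that $X_1\cap X_2\ne\emptyset$. As $P$ separates this set from $v$, we have $|P|\ge k$ and $|Q|\le k-2$. The set $Q\cup\{v\}$ separates $(Y_1\cap Y_2)\setminus\{v\}$ from $X_1\cap X_2$, so $Y_1\cap Y_2=\{v\}$. All neighbors of $v$ now lie in $Q\cup\{x_1,x_2\}$, contrary to $d_H(v)>k$.
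\end{proof}

We shall mostly build the forest one vertex at a time. Let $F'$ be a removable forest in a $k$-connected graph $G$, and call its vertices \emph{used}. An unused neighbor $x$ of a used vertex $v$ is \emph{blocked} if $vx$ is essential in $G-E(F')$. If $x$ is unused and not blocked, then $F'+vx$ is removable. A blocked neighbor $x$ is \emph{exceptional} if every used vertex in the far side of $vx$ is adjacent to $v$ in $F'$. Our key observation is that the other blocked neighbors cost nothing in the usual greedy count.

\begin{lemma}\label{lem:count}
If $d_G(v)-d_{F'}(v)>k$, then apart from its exceptional neighbors, $v$ has at most $v(F')-1$ used or blocked neighbors.
\end{lemma}

\begin{proof}
For each blocked neighbor $x$ that is not exceptional, choose a used vertex in the far side of $vx$ that is not adjacent to $v$ in $F'$. Since $vx$ is the only crossing edge in $G-E(F')$, this vertex is not adjacent to $v$ in $G$. The chosen vertices are distinct by Lemma~\ref{lem:disjoint}. So there are at most as many such $x$ as there are used non-neighbors of $v$ other than $v$.
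\end{proof}

To control exceptional neighbors we work in a suitable part of the graph. Let $G$ be $k$-connected with $\delta(G)>k$. A \emph{fragment} is a nonempty set $X$ with $|N_G(X)|=k$ and $X\cup N_G(X)\ne V(G)$. If $G$ is $(k+1)$-connected, let $A=V(G)$. Otherwise let $A$ be a fragment of minimum size. Put $M=N_G(A)$ and $B=V(G)\setminus(A\cup M)$. Let $G^*$ arise from $G[A\cup M]$ by making $M$ a clique.

Fix a \emph{maximum adjacency ordering} $u_1,\dots,u_n$ of $G^*$ that starts with the vertices of $M$. This means that, with $V_i=\{u_1,\dots,u_i\}$,
\begin{equation}\label{eq:MA}
d_{G^*}(u_i,V_{i-1})\ge d_{G^*}(u_j,V_{i-1})\qquad\text{for all }i<j.
\end{equation}
Such an ordering can be chosen greedily, since $M$ is a clique. Part (i) of the next lemma is a variant of Mader's theorem on atoms~\cite{mader-atoms}. The induction in part (ii) is the standard one for these orderings; see~\cite{fin,ni}.

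\begin{lemma}\label{lem:atom}
Let $(X,S,Y)$ be a split of $G$.
\begin{enumerate}
\item[\textup{(i)}] If $v\in A\cap Y$ is incident with all crossing edges, then $v$ has fewer than $k$ neighbors outside $X$.
\item[\textup{(ii)}] Suppose that every crossing edge has an end in $A$, and none has both ends in $V_i$. Then for all $x\in(A\cap X)\setminus V_i$ and $y\in(A\cap Y)\setminus V_i$,
\[
\min\{d_G(x,V_i\setminus Y),\,d_G(y,V_i\setminus X)\}<k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear if $Y=\{v\}$. Otherwise $X$ and $Y'=Y\setminus\{v\}$ are fragments with neighborhood $S'=S\cup\{v\}$, and so $A$ is a smallest fragment.

Suppose that $A\cap X\ne\emptyset$. This set is smaller than $A$, and its neighborhood lies in $P=(A\cap S')\cup(M\setminus Y')$. Hence $|P|>k$, that is, $|A\cap S'|>|M\cap Y'|$. The neighborhood of $B\cap Y'$ lies in $(B\cap S')\cup(M\setminus X)$, which has $2k-|P|<k$ elements. Thus $B\cap Y'=\emptyset$ and $|Y'|=|A\cap Y'|+|M\cap Y'|<|A|$, a contradiction. So $A\cap X=\emptyset$. By symmetry $A\cap Y'=\emptyset$, and hence $A\subseteq S'$.

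We next show that $|M\cap X|\ge|A|$. If $B\cap X=\emptyset$, then $M\cap X$ is the fragment $X$. Otherwise the neighborhood of $B\cap X$ has at least $k$ vertices and lies in $(M\cap X)\cup(S'\setminus A)$, which gives the same bound. All neighbors of $v$ are in $A\cup M$, so at most $(|A|-1)+(k-|A|)=k-1$ of them lie outside $X$.

(ii) We claim that one of the sets $(S\setminus B)\cup(M\cap X)$ and $(S\setminus B)\cup(M\cap Y)$ has fewer than $k$ elements. This is clear if $A=V(G)$. Suppose that $A$ is a fragment and the claim fails. Then $|M\cap X|$ and $|M\cap Y|$ both exceed $|S\cap B|$, and $|S\cap A|\ge|M\cap X|$. No crossing edge meets $B$, so the neighborhood of $B\cap X$ lies in $(S\cap B)\cup(M\setminus Y)$, which has fewer than $k$ elements. Hence $B\cap X=\emptyset$, and likewise $B\cap Y=\emptyset$. Now $|B|=|S\cap B|<|M\cap X|\le|A|$, although $B$ is a fragment. This proves the claim.

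By symmetry, assume that $S^*=(S\setminus B)\cup(M\cap X)$ has fewer than $k$ elements. With $X^*=A\cap X$ and $Y^*=Y\setminus B$, we get a split $(X^*,S^*,Y^*)$ of $G^*$. Its crossing edges are edges of $G$ that cross $(X,S,Y)$. Let $c_j(u)$ be the number of non-crossing edges of $G^*$ from $u$ to $V_j$. We show by induction on $j\le i$ that
\[
\min\{c_j(x'),c_j(y')\}\le|S^*\cap V_j|\qquad\text{for all }x'\in X^*\setminus V_j,\ y'\in Y^*\setminus V_j.
\]
The case $j=0$ is trivial, and so is the step when $u_j\in S^*$. If $u_j\in X^*$, then no crossing edge joins $u_j$ to $V_{j-1}$, so \eqref{eq:MA} gives $c_{j-1}(u_j)\ge c_{j-1}(y')=c_j(y')$. The induction hypothesis for $u_j$ and $y'$ then bounds $c_j(y')$ as required. The case $u_j\in Y^*$ is the same. Taking $j=i$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $d=\delta(G)$ and keep the notation above. Let $v_0=u_n$, and let $v_1=u_h$ be the last neighbor of $v_0$ in the ordering. Both lie in $A$, since $d>k$. By \eqref{eq:MA}, both have at least $d-1$ neighbors in $V_{h-1}$.

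\begin{claim}\label{cl:exc}
Let $F'$ be a removable forest, and let $v\in A$ be used with $d_{F'}(v)<\Delta$. For each exceptional neighbor $x$ of $v$, the far side of $vx$ contains an $F'$-neighbor of $v$ that is not a leaf of $F'$. Consequently, $v$ has at most as many exceptional neighbors as it has non-leaf neighbors in $F'$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:exc}.}
Let $(X,S,Y)$ be the split of $vx$. If the first assertion fails, then all its crossing edges in $G$ are incident with $v$, and there are at most $d_{F'}(v)+1\le\Delta$ of them. So $v$ has at least $d-\Delta\ge k$ neighbors outside $X$, contrary to Lemma~\ref{lem:atom}(i). The second assertion follows from Lemma~\ref{lem:disjoint}. $\hfill\blacksquare$

\medskip
Let $I$ be the set of vertices of degree at least two in $F$. If there are none, let $I$ consist of one vertex of degree one. Choose $w\in I$ with at most one neighbor in $I$. Then $w$ is adjacent to a leaf of $F$ outside $I$. We embed $F$ in three steps.

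\medskip
\noindent\textbf{Step 1.} We find a removable copy of $F[I]$ in $G[A]$ in which $w$ is placed at $v_0$, and its neighbor in $I$, if any, is placed at $v_1$. We may assume $|I|\ge2$, so that $|I|=m-\ell\le m-2$.

Suppose first that $G$ is $(k+1)$-connected, so $A=V(G)$. Embed the components of $F[I]$ one after another in breadth-first order, starting with $w$ at $v_0$. The first vertex of each later component goes to any unused vertex. When only $v_0$ is used, it has no blocked neighbor by Lemma~\ref{lem:count} and Claim~\ref{cl:exc}, so the edge $v_0v_1$ may be taken. Whenever we attach a child to a vertex $v$, the earlier children of $v$ are still leaves, so $v$ has at most one exceptional neighbor. By Lemma~\ref{lem:count}, fewer than $|I|<d$ neighbors of $v$ are used or blocked, and the embedding can continue.

Now suppose that $d\ge k+|I|-1$. Here we follow the method of Clay and Jord\'an~\cite{clay}. Extend $F[I]$ to a tree $T$ on $I$ in which $w$ is a leaf, and root $T$ at $w$. Place $w$ at $u_n$ and scan $u_{n-1},u_{n-2},\dots$. Whenever the scanned vertex is adjacent in $G^*$ to the image of a vertex with an unplaced child, place one such child there. The first child goes to $v_1$.

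If $t$ edges have been embedded once $u_j$ has been scanned, then every image still awaiting a child has at least $d-t$ neighbors in $V_{j-1}$. Indeed, a waiting image loses a neighbor only when an edge is embedded, and a new image inherits the bound from its parent by \eqref{eq:MA}. For the same reason, when the $t$-th edge $uu_j$ is embedded, both its ends have at least $d-t\ge k$ neighbors in $V_{j-1}$. It follows that the scan embeds all of $T$, and that it does so inside $A$.

If this copy of $T$ were not removable, it would contain all crossing edges of some split of $G$. Choose a crossing edge whose earlier end $u_j$ is as early as possible. No crossing edge meets $V_{j-1}$, so the two ends of the chosen edge contradict Lemma~\ref{lem:atom}(ii) with $i=j-1$. Thus the copy of $T$ is removable, and so is the copy of $F[I]$ in it.

\medskip
\noindent\textbf{Step 2.} We embed, one at a time, the components of $F$ that are single edges disjoint from $I$. Before each of them at most $m-3\le d-2$ vertices are used, because a leaf at $w$ is still missing. The unused vertices therefore induce a graph of minimum degree at least two, which contains a cycle. By Lemma~\ref{lem:cycle}, some edge of this cycle can be added to our removable forest.

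\medskip
\noindent\textbf{Step 3.} We attach the remaining leaves of $F$. First we treat the vertices of $I$ with at least two neighbors in $I$, then the other vertices of $I\setminus\{w\}$, and finally $w$. Let $F'$ be the current forest. Suppose that a leaf is to be attached to the image $v$ of $a\in I$, where $a$ has $j$ neighbors in $I$. By Claim~\ref{cl:exc}, $v$ has at most $j$ exceptional neighbors.

If $a\ne w$, then at least $j$ leaves are attached later than the present one. For $j\le1$ this holds because of $w$. For $j\ge2$, the component of $F[I]$ containing $a$ has at least $j$ vertices of degree one, and each of them is adjacent to a leaf of $F$. Hence $v(F')\le m-1-j$. By Lemma~\ref{lem:count}, at most $m-2<d$ neighbors of $v$ are used or blocked, so the leaf can be attached.

If $a=w$, the same count works once we show that $v_0$ has no exceptional neighbor. Suppose that $x$ is one, and let $(X,S,Y)$ be the split of $v_0x$. By Claim~\ref{cl:exc}, $v_0v_1\in E(F')$ and $v_1\in X$. All other used vertices of $X$ are leaves of $F'$ attached to $v_0$. So every crossing edge in $G$ is incident with $v_0$ or $v_1$. Each of these two vertices is incident with at most $\Delta-1$ crossing edges besides $v_0v_1$. Hence both $d_G(v_1,V_{h-1}\setminus Y)$ and $d_G(v_0,V_{h-1}\setminus X)$ are at least $d-\Delta\ge k$. This contradicts Lemma~\ref{lem:atom}(ii).

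Since $v(G)\ge m$, there is room for the isolated vertices of $F$.
\end{proof}

For Theorem~\ref{thm:asym} a smallest fragment may be too small to be useful. Instead we pass to a spanning subgraph in which no small forest creates many essential edges. We then embed $F$ in rounds, far away from the edges that must be kept.

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $V=V(G)$ and $n=|V|$.

\medskip
\noindent\textbf{Step 1: choosing the host graph.}
For a $k$-connected spanning subgraph $H$ of $G$, let $\ess(H)$ be its number of essential edges, and let $s(H)$ be its number of vertices of degree less than $d$. Lemma~\ref{lem:cycle} gives $\ess(H)\le n+d\,s(H)$. Choose $H=G_1$ to maximize $\ess(H)-2d\,s(H)$. The maximum is nonnegative, as $s(G)=0$. Hence $d\,s(G_1)\le n$.

From now on, ``removable'' and ``blocked'' refer to $G_1$. It suffices to find a copy of $F$ that is removable in $G_1$. Let $F'$ be a removable forest with at most $d$ vertices. Deleting its edges raises $s$ by at most $d$, and essential edges stay essential. By the choice of $G_1$,
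\begin{equation}\label{eq:new}
\text{at most $2d^2$ edges are essential in $G_1-E(F')$ but not in $G_1$.}
\end{equation}

Let $W$ consist of the essential edges of $G_1$ and all edges of $G_1$ at vertices of degree less than $d$. By Lemma~\ref{lem:cycle}, $|W|\le2n$.

If $\Delta>\eta d$, we enlarge $W$ as follows. Let $J=\lceil2/\eta\rceil$, and call a set of at most $J$ edges \emph{critical} if it is not removable. Take a maximal family of pairwise disjoint critical sets whose union $R$ has the property that all ends of its edges have degree greater than $k$ in $G_1-R$. Let $R'$ be a maximal removable subset of $R$. The edges of $R\setminus R'$ are essential in $G_1-R'$, so they form a forest by Lemma~\ref{lem:cycle}. This forest meets every member of the family, and hence $|R|\le Jn$.

Add to $W$ the edges of $R$, and all edges at vertices of degree at most $k+J$ in $G_1-R$. By the maximality of the family, $W$ now meets every critical set. Such a vertex either has degree less than $d$ in $G_1$, or is incident with at least $\Delta-J\ge\eta d/2$ edges of $R$. There are at most $4Jn/(\eta d)$ vertices of the second kind, and $k+J\le d$. Thus, whether or not $W$ was enlarged,
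\[
|W|\le2n+Jn+4Jn/\eta\le13n/\eta^2.
\]
Put $G_0=G_1-W$. Every vertex that is not isolated in $G_0$ has degree at least $d\ge k+\Delta$ in $G_1$.

\begin{claim}\label{cl:avail}
Let $F'\subseteq G_0$ be a removable forest with at most $d$ vertices, and let $v$ be used with $d_{F'}(v)<\Delta$. Then at most $v(F')-1+\eta d$ neighbors of $v$ in $G_0$ are used or blocked.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:avail}.}
Let $x$ be a blocked neighbor of $v$ in $G_0$. Since $vx$ is not essential in $G_1$, its far side contains a used vertex. By Lemma~\ref{lem:disjoint}, fewer than $\Delta$ such $x$ are exceptional. If $\Delta\le\eta d$, we are done by Lemma~\ref{lem:count}.

Suppose that $\Delta>\eta d$. The edges of $G_1$ crossing the split of $vx$ form a non-removable set disjoint from $W$, so there are more than $J$ of them. Thus at least $J$ edges of $F'$ have an end in the far side. By Lemma~\ref{lem:disjoint}, $v$ has at most $2d/J\le\eta d$ blocked neighbors in $G_0$. $\hfill\blacksquare$

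\medskip
\noindent\textbf{Step 2: nested sets.}
For each vertex $v$, draw arcs from $v$ to $\min\{d,d_{G_0}(v)\}$ of its neighbors in $G_0$. An edge may carry two opposite arcs. Put $h=\lceil2\log_2(1/\eta)\rceil+1$ and $L=h\lceil30\ln(1/\eta)\rceil$.

\begin{claim}\label{cl:layers}
There are nonempty sets $U_0\subseteq U_1\subseteq\dots\subseteq U_L\subseteq V$ such that
\begin{enumerate}
\item[\textup{(i)}] for $i<L$, every vertex of $U_i$ has at least $(1-\eta)d$ $G_0$-neighbors in $U_{i+1}$;
\item[\textup{(ii)}] for $i\le L$ and $Y\subseteq U_i$, at least $(1-\eta)d|Y|$ arcs inside $U_i$ have an end in $Y$.
\end{enumerate}
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:layers}.}
Let $a(U)$ be the number of arcs inside $U$, and put $\df(U)=dn-a(U)$. We have $\df(V)\le d\,s(G_1)+2|W|\le n/\eta^4$. Given $U$, let $U'$ consist of the vertices of $U$ with at least $(1-\eta)d$ $G_0$-neighbors in $U$. Let $U''$ be a subset of $U'$ that maximizes $a(U'')-(1-\eta)d|U''|$.

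The set $U\setminus U'$ has at most $\df(U)/(\eta d)$ vertices, each incident with at most $2d$ arcs inside $U$. So $\df(U')\le(1+2/\eta)\df(U)$. Since $a(U'')\le d|U''|$, we also have
\[
\eta\,a(U'')\ge a(U'')-(1-\eta)d|U''|\ge a(U')-(1-\eta)dn=\eta dn-\df(U').
\]
Therefore $\df(U'')\le\df(U')/\eta\le\df(U)/\eta^3$.

Define $U_L=V''$ and $U_i=(U_{i+1})''$ for $i<L$. Then (i) holds by definition, and (ii) follows by comparing $U_i$ with $U_i\setminus Y$. If $C$ is large enough, then $\df(U_0)\le n\eta^{-3L-7}<dn$, so $U_0\ne\emptyset$. $\hfill\blacksquare$

\medskip
\noindent\textbf{Step 3: embedding in rounds.}
Root the components of $F$, and order $V(F)$ so that parents precede their children. Suppose that a proper initial segment, possibly empty, has been embedded as a removable forest $F'\subseteq G_0$ with vertex set $X\subseteq U_i$, where $i+h\le L$. Put
\[
r=d-|X|>20\eta d\qquad\text{and}\qquad\theta=r/10.
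\]
In one round we embed the next $\lceil\theta/3\rceil$ vertices, or all remaining vertices if there are fewer, inside $U_{i+h}$. A complete round multiplies $r$ by at most $29/30$. Starting from $X=\emptyset$ and $i=0$, we therefore finish within $L/h$ rounds.

Let $G'$ arise from $G_0-X$ by deleting the edges that are essential in $G_1-E(F')$. From $G'[U_{i+h}\setminus X]$, repeatedly delete a vertex of current degree less than $\theta$, as long as one exists. Let $Y$ be the set of deleted vertices, let $K$ be the set of surviving vertices, and put $Y_j=Y\cap U_j$. Charge each edge of $G'[U_{i+h}\setminus X]$ that meets $Y$ to its first deleted end. Each vertex of $Y$ is charged fewer than $\theta$ edges.

\begin{claim}\label{cl:core}
$|Y_{i+1}|\le\eta d$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:core}.}
Consider the arcs inside $U_{i+h}$ with an end in $Y$. At most $|X||Y|$ of them end in $X$, and at most $d^2$ start in $X$. By \eqref{eq:new}, at most $4d^2$ lie on essential edges of $G_1-E(F')$. The rest lie on edges of $G'$, and there are at most $2\theta|Y|$ of these. Claim~\ref{cl:layers}(ii) gives $(r-\eta d-2\theta)|Y|\le5d^2$, whence $|Y|\le d/\eta$.

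Let $j<i+h$ and $y\in Y_j$. Apply Claim~\ref{cl:avail} to $F'$ with $y$ added as an isolated vertex. Together with Claim~\ref{cl:layers}(i), it shows that $y$ has at least $r-2\eta d\ge4\theta$ $G'$-neighbors in $U_{j+1}$. So at least $2\theta|Y_j|$ edges of $G'$ inside $U_{j+1}$ meet $Y_j$. All of them are charged to vertices of $Y_{j+1}$, and hence $|Y_j|\le|Y_{j+1}|/2$. It follows that $|Y_{i+1}|\le2^{1-h}d/\eta\le\eta d$. $\hfill\blacksquare$

\medskip
We place the vertices of this round in $K$, one at a time. Before each placement, fewer than $\theta/3$ vertices have been added in this round.

\smallskip
\noindent\textbf{Case 1.} The next vertex is a root. Since $|U_{i+1}|\ge(1-\eta)d$, Claim~\ref{cl:core} gives $|K|\ge r-2\eta d>\theta/3$. So $K$ has an unused vertex.

\smallskip
\noindent\textbf{Case 2.} Its parent is at $v\in X$. The vertex $v$ has at least $(1-\eta)d$ $G_0$-neighbors in $U_{i+1}$. By Claims~\ref{cl:avail} and~\ref{cl:core}, at most $|X|+\theta/3+\eta d$ of them are currently used or blocked, and at most $\eta d$ lie in $Y$. This leaves at least $r-3\eta d-\theta/3>0$ suitable vertices in $K$.

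\smallskip
\noindent\textbf{Case 3.} Its parent is at $v\in K$. Then $v$ has at least $\theta$ $G'$-neighbors in $K$, and fewer than $\theta/3$ of them are used. If such a neighbor $x$ is blocked, then $vx$ became essential during this round. Its far side therefore contains an end of an edge added in this round. By Lemma~\ref{lem:disjoint}, this happens for fewer than $2\theta/3$ neighbors $x$, so a suitable neighbor remains.

\smallskip
This completes the round, and hence the proof.
\end{proof}

\subsection{The edge-connectivity version}\label{sec:edge}
In this subsection $V=V(G)$, and $d_G(X)=e_G(X,V\setminus X)$ for $X\subseteq V$.

\begin{theorem}\label{thm:edge}
Let $F$ be a forest with $m$ vertices and maximum degree $\Delta\ge1$. Every $k$-edge-connected graph $G$ with $\delta(G)\ge\max\{k+\Delta,m-1\}$ has a removable copy of $F$.
\end{theorem}

Liu and Ning~\cite{liu-ning} apply the Erd\H{o}s--S\'os theorem inside a set that no cut of size less than $d$ separates, where $d$ is their degree bound. We must control cuts of nearly twice that size. This leads to a smaller set, which may be too sparse to contain $F$, so we need a rooted form of the Erd\H{o}s--S\'os theorem. The counting argument below is the one by which GPT-6 Astra proved that theorem; see Riordan and Scott~\cite{riordan-scott} and Wood~\cite{wood}. We only read off the number of roots.

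\begin{lemma}\label{lem:roots}
Let $T$ be a tree with $d\ge2$ edges, and let $w'$ be a leaf with neighbor $w$. If a graph $H$ with $n\ge1$ vertices contains no copy of $T$, then at least $2e(H)-(d-2)n$ vertices occur as the image of $w$ in an embedding of $T-w'$ into $H$.
\end{lemma}

\begin{proof}
A \emph{mark} of an ordering $\pi=(v_0,\dots,v_{n-1})$ of $V(H)$ is an index $j$ with $v_0v_j\in E(H)$. There are $2e(H)(n-1)!$ marked orderings $(\pi,j)$. For a rooted tree $Q$, call $(\pi,j)$ \emph{$Q$-good} if $H[\{v_0,\dots,v_j\}]$ contains a copy of $Q$ rooted at $v_0$, and \emph{$Q$-bad} otherwise. We show by induction on $e(Q)\ge1$ that at most $(e(Q)-1)\,n!$ marked orderings are $Q$-bad. This is clear for $e(Q)=1$.

Suppose that the root of $Q$ is a leaf. Delete it, and root the remaining tree $Q'$ at its neighbor. If $j$ is a $Q'$-good mark of $\pi$ other than the first, then exchanging $v_0$ and $v_j$ gives a $Q$-good marked ordering. This map is injective, so there are at most $n!$ more $Q$-bad than $Q'$-bad marked orderings.

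Otherwise $Q$ is the union of two smaller rooted trees $Q_1,Q_2$ that share only the root. Let $(\pi,j)$ be $Q$-bad and $Q_1$-good, and suppose that $j$ is not the first $Q_1$-good mark $i$ of $\pi$. Write $\pi=v_0\alpha\beta\gamma$, where the segments $\alpha$ and $\beta$ end at $v_i$ and $v_j$. Then $v_0\beta\alpha\gamma$, marked at the end of $\beta$, is $Q_2$-bad. This map is injective, because $\alpha$ is the shortest initial segment of $\alpha\gamma$ that ends in a neighbor of $v_0$ and, together with $v_0$, contains a copy of $Q_1$ rooted at $v_0$. So at most $(e(Q_1)-1)n!+n!+(e(Q_2)-1)n!$ marked orderings are $Q$-bad. This completes the induction.

Now let $Q=T-w'$, rooted at $w$. An ordering with two $Q$-good marks would give a copy of $T$. Hence at least $2e(H)(n-1)!-(d-2)n!$ orderings have a $Q$-good mark. Each of them starts with an image of $w$, and each vertex starts $(n-1)!$ orderings.
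\end{proof}

We use the standard identities
\begin{align}
d_G(X)+d_G(Y)&=d_G(X\cap Y)+d_G(X\cup Y)+2e_G(X\setminus Y,Y\setminus X),\label{eq:sub}\\
d_G(X)+d_G(Y)&=d_G(X\setminus Y)+d_G(Y\setminus X)+2e_G(X\cap Y,V\setminus(X\cup Y)).\label{eq:posi}
\end{align}
Call $U\subseteq V$ \emph{solid} if $\max\{d_G(P_1),d_G(P_2)\}\ge d_G(U)$ for every partition of $V\setminus U$ into two possibly empty sets $P_1,P_2$. In particular, $V$ is solid. This is an edge-cut analogue of the robust separations of Robertson and Seymour~\cite{robertson-seymour}.

\begin{lemma}\label{lem:solid}
Let $U$ be solid.
\begin{enumerate}
\item[\textup{(i)}] Every $Z\subseteq V$, possibly after being replaced by $V\setminus Z$, satisfies
\[
d_G(Z)\ge d_G(Z\cap U)+2e_G(Z\setminus U,U\setminus Z).
\]
\item[\textup{(ii)}] If $X\subseteq U$ is not solid, then some nonempty $P\subseteq U\setminus X$ satisfies $d_G(P)<d_G(X)$ and $d_G(X\cup P)<d_G(X)$.
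\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sets $Z\setminus U$ and $V\setminus(Z\cup U)$ partition $V\setminus U$. So we may assume $d_G(Z\cup U)\ge d_G(U)$, and \eqref{eq:sub} applies.

(ii) Partition $V\setminus X$ into $P_1,P_2$ with $d_G(P_1),d_G(P_2)<d_G(X)$. As $U$ is solid, we may assume $d_G(U\cup P_1)=d_G(P_2\setminus U)\ge d_G(U)$. Let $P=P_1\cap U$. Applying \eqref{eq:sub} to $P_1,U$ and to $X\cup P_1,U$ gives $d_G(P)\le d_G(P_1)$ and $d_G(X\cup P)\le d_G(X\cup P_1)=d_G(P_2)$. The latter also shows that $P\ne\emptyset$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $3\le d\le c\le2d-3$ be integers, and let $\delta(G)\ge d$. Call $X\subseteq V$ \emph{light} if $|X|\ge2$ and $d_G(X)\le c$. There are sets $A\subseteq S\subseteq B\subseteq V$, with $S$ and $B$ solid, that have the following properties.
\begin{enumerate}
\item[\textup{(i)}] $d_G(B)<d<|B|$, and $d_G(X)\ge d$ for every nonempty $X\subsetneq B$.
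\item[\textup{(ii)}] If $Z\subseteq S$ is light and $A\not\subseteq Z$, then $|A\setminus Z|=1$ and $d_G(Z)\ge d+e_G(A\cap Z,B\setminus(A\cup Z))$.
\item[\textup{(iii)}] Either $A=B$, or $A$ is light with $|A|\ge d$, $\delta(G[A])>d/2$, and $e_G(A,V\setminus B)<d/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set $X$ of size $a\le d$ has $d_G(X)\ge a(d-a+1)$. Hence light sets have at least $d$ vertices, and nonempty sets with $d_G(X)<d$ have more than $d$ vertices.

Let $B$ be a minimal nonempty solid set with $d_G(B)<d$. Suppose that some nonempty $X\subsetneq B$ has $d_G(X)<d$, and choose it with $d_G(X)$ minimum. Then $X$ is not solid, and the set $P$ from Lemma~\ref{lem:solid}(ii) contradicts the choice of $X$. This proves (i).

The set $B$ is light, so we can choose a minimal light solid set $S\subseteq B$. We claim that $S$ has no two disjoint light subsets. Otherwise choose such a pair $(X,X')$ with $d_G(X)$ minimum. Then $X$ is not solid, and Lemma~\ref{lem:solid}(ii) gives a set $P\subseteq S\setminus X$. If $|P|\ge2$, then $(P,X)$ is a better pair. If $P=\{z\}$, then $d_G(X\cup\{z\})<d_G(X)$ means that more than half of the neighbors of $z$ lie in $X$. So $X'\setminus\{z\}$ is light, and $(X\cup\{z\},X'\setminus\{z\})$ is a better pair. This proves the claim.

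Choose a light set $A\subseteq S$ with $|A|$ minimum, and subject to this with $d_G(A)$ minimum. If $S=B$ and $|B\setminus A|\le1$, replace $A$ by $B$. Then (ii) follows from (i), and we are done. So assume that $S\ne B$ or $|B\setminus A|\ge2$.

For (ii), put $q=e_G(A\cap Z,V\setminus(A\cup Z))$, and note that $|Z\setminus A|\ge|A\setminus Z|\ge1$. If $|Z\setminus A|=1$, then $|Z|=|A|$ and so $d_G(Z)\ge d_G(A)$. Now \eqref{eq:posi} gives $2d_G(Z)\ge2d+2q$. If $|Z\setminus A|\ge2$, then $Z\setminus A$ is not light, because it is disjoint from $A$. Thus $d_G(Z\setminus A)>d_G(A)$, and \eqref{eq:posi} gives $d_G(Z)>d_G(A\setminus Z)+2q$. The set $A\setminus Z$ is disjoint from $Z$ and hence not light, so it is a single vertex. Therefore $d_G(Z)>d+2q$. This proves (ii).

For (iii), let $v\in A$. As $A\setminus\{v\}$ is not light, we have $d_G(A\setminus\{v\})>d_G(A)$. So more than half of the neighbors of $v$ lie in $A$. Finally, put $A'=S$ if $S\ne B$, and $A'=A$ otherwise. Then $d_G(B\setminus A')\ge d_G(A')$. In the first case this holds because $S$ is solid and $d_G(V\setminus B)<d\le d_G(S)$. In the second it holds because $B\setminus A$ is not light. It follows that $e_G(A',V\setminus B)\le e_G(B\setminus A',V\setminus B)$, and so $e_G(A,V\setminus B)\le d_G(B)/2<d/2$.
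\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $d=\max\{k+\Delta,m-1\}$. If $d=2$, then $k=1$ and $F$ has one edge, which we place on a cycle of $G$. So let $d\ge3$, and put $D=\max\{\Delta,2\}\le d-1$. Take $A\subseteq S\subseteq B$ from Lemma~\ref{lem:cut} with $c=2d-D-1$.

Link the components of $F$ in a chain through vertices of degree at most one, and append a path at a leaf if necessary. This gives a tree $T\supseteq F$ with $d$ edges and maximum degree at most $D$. Since $T$ is not a star, it has a non-leaf vertex $w$ with exactly one non-leaf neighbor $p$. Let $w'$ be a leaf adjacent to $w$.

\begin{claim}\label{cl:embed}
There is an embedding of $T$ into $G[B]$ that maps every vertex into $A$, except possibly some leaves adjacent to $w$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:embed}.}
Suppose not. Let $R$ be the set of images of $w$ under embeddings of $T-w'$ into $G[A]$. Since $2e(G[A])\ge d|A|-d_G(A)$, Lemma~\ref{lem:roots} gives $|R|\ge2|A|-d_G(A)$. If $A=B$, this exceeds $|A|$, which is impossible. So the second alternative of Lemma~\ref{lem:cut}(iii) holds, and $|R|\ge2d-c>D$.

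For $v\in A$, put $b(v)=d_G(v,V\setminus B)$. Let $y\in R$, and let $\phi$ be an embedding of $T-w'$ into $G[A]$ with $\phi(w)=y$. Its image $X$ has $d$ vertices, and by assumption $y$ has no neighbor in $B\setminus X$. Hence $y$ has at most $b(y)-1$ non-neighbors in $X\setminus\{y\}$. In particular, $b$ is positive on $R$. Now choose $y\in R$ with $b(y)$ minimum, and fix $\phi$ and $X$ for it.

Call $z\in A$ \emph{forbidden} if $b(z)>0$, or if $z$ is adjacent in the tree $\phi(T-w')$ to a non-neighbor of $y$ in $X\setminus\{y\}$. As $|R|>D$, the number of forbidden vertices is at most
\[
|\{v\in A:b(v)>0\}|+D(b(y)-1)\le\sum_{v\in A}b(v)<\frac d2.
\]
So $\phi(p)$ has a neighbor $z\in A$ that is not forbidden. Note that $z\ne y$.

Let $T_0$ be $T$ without the leaves adjacent to $w$. Restrict $\phi$ to $T_0$ and move $w$ to $z$. If $z=\phi(a)$ for some $a\in V(T_0)$, also move $a$ to $y$. In that case $a\ne p$, so $a$ is not adjacent to $w$. Moreover, $y$ is adjacent to the images of all neighbors of $a$, because $z$ is not forbidden. We thus obtain an embedding of $T_0$ into $G[A]$ with $w$ at $z$. As $b(z)=0$, the vertex $z$ has at least $d=v(T)-1$ neighbors in $B$. So the missing leaves can be attached in $B$, a contradiction. $\hfill\blacksquare$

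\medskip
Let $F'$ be the copy of $F$ given by Claim~\ref{cl:embed}, and put $H=G-E(F')$. Every edge of $F'$ lies in $G[B]$ and has an end in $A$, and at most $\Delta$ edges of $F'$ leave $A$. We show that $d_H(Z)\ge k$ for every nonempty $Z\subsetneq V$. Since $G$ is $k$-edge-connected, we may assume that some edge of $F'$ leaves $Z$.

\smallskip
\noindent\textbf{Case 1.} $A\subseteq Z$ or $A\cap Z=\emptyset$.

At most $\Delta$ edges of $F'$ leave $Z$. The cut separates two vertices of $B$, so $d_G(Z)\ge d$ by Lemmas~\ref{lem:solid}(i) and~\ref{lem:cut}(i). Hence $d_H(Z)\ge d-\Delta\ge k$.

\smallskip
\noindent\textbf{Case 2.} Both $A\cap Z$ and $A\setminus Z$ are nonempty.

Apply Lemma~\ref{lem:solid}(i) with $U=S$, replacing $Z$ by its complement if necessary. An edge of $F'$ that leaves $Z$ but not $Z\cap S$ joins $Z\setminus S$ to $S\setminus Z$. Hence $d_H(Z)\ge d_H(Z\cap S)$, and it suffices to treat $Z\subseteq S$.

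If $|Z|=1$, then $d_H(Z)\ge d-\Delta$. Suppose that $|Z|\ge2$ and $Z$ is not light, so that $d_G(Z)\ge2d-D$. We have $e(F)\le d$, and $e(F)\le(d+1)/2\le d-1$ if $\Delta=1$. Thus $e(F)\le d-D+\Delta$ in all cases, and again $d_H(Z)\ge d-\Delta$.

Finally, let $Z$ be light. By Lemma~\ref{lem:cut}(ii), $A\setminus Z$ is a single vertex $v$. An edge of $F'$ that leaves $Z$ either is incident with $v$ or joins $A\cap Z$ to $B\setminus(A\cup Z)$. The inequality in Lemma~\ref{lem:cut}(ii) now gives $d_H(Z)\ge d-\Delta\ge k$. Therefore $H$ is $k$-edge-connected.
\end{proof}

\begin{thebibliography}{99}
\bibitem{chu} H. Chu, A sharp extension of Halin's removable-edge theorem to matchings, arXiv:2608.09394 (2026).
\bibitem{ckp} H. Chu, R. Kim, and B. Park, Minimum degree conditions for removable matchings in $k$-connected graphs, arXiv:2607.17533 (2026).
\bibitem{clay} A.~D.~W. Clay and T. Jord\'an, Removable trees and matchings in $k$-connected and $k$-edge-connected graphs, arXiv:2608.03643 (2026).
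\bibitem{fin} A. Frank, T. Ibaraki, and H. Nagamochi, On sparse subgraphs preserving connectivity properties, \emph{J. Graph Theory} 17 (1993), 275--281.
\bibitem{halin} R. Halin, A theorem on $n$-connected graphs, \emph{J. Combin. Theory} 7 (1969), 150--154.
\bibitem{hasunuma} T. Hasunuma, Connectivity preserving trees in $k$-connected or $k$-edge-connected graphs, \emph{J. Graph Theory} 102 (2023), 423--435.
\bibitem{lzfm} H. Li, M. Zhou, S. Fujita, and Y. Mao, From Halin's edge removability to matching removability in $k$-connected graphs, arXiv:2605.24035 (2026).
\bibitem{lick} D.~R. Lick, Minimally $n$-line connected graphs, \emph{J. Reine Angew. Math.} 252 (1972), 178--182.
\bibitem{llh} H. Liu, Q. Liu, and Y. Hong, Connectivity keeping trees in 3-connected or 3-edge-connected graphs, \emph{Discrete Math.} 346 (2023).
\bibitem{liu-ning} X. Liu and B. Ning, Removable forests in $k$-connected and $k$-edge-connected graphs, arXiv:2611.23647 (2026).
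\bibitem{mader-atoms} W. Mader, Eine Eigenschaft der Atome endlicher Graphen, \emph{Arch. Math.} 22 (1971), 333--336.
\bibitem{mader} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, \emph{Arch. Math.} 23 (1972), 219--224.
\bibitem{mader-paths} W. Mader, Connectivity keeping paths in $k$-connected graphs, \emph{J. Graph Theory} 65 (2010), 61--69.
\bibitem{ni} H. Nagamochi and T. Ibaraki, A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph, \emph{Algorithmica} 7 (1992), 583--596.
\bibitem{riordan-scott} O. Riordan and A. Scott, A short proof of the Erd\H{o}s--S\'os conjecture, arXiv:2609.15893 (2026).
\bibitem{robertson-seymour} N. Robertson and P.~D. Seymour, Graph minors. X. Obstructions to tree-decomposition, \emph{J. Combin. Theory Ser. B} 52 (1991), 153--190.
\bibitem{wood} D.~R. Wood, The Erd\H{o}s--S\'os theorem, arXiv:2609.17877 (2026).
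\bibitem{yang-tian} Q. Yang and Y. Tian, Connectivity keeping edges of trees in 3-connected or 3-edge-connected graphs, \emph{Discrete Math.} 347 (2024); arXiv:2303.03896.
\end{thebibliography}

\end{document}
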